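# The Bernstein and Erdős conjectures for weighted Lagrange interpolation: Pick weights, Freud weights and counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conjectures of Bernstein and Erdős on optimal interpolation nodes were recently proved for the weights $e^{-t}$ on $[0,\infty)$ and $e^{-t^2}$ on $\mathbb R$. We prove both conjectures, with intertwining and homeomorphism theorems, for an infinite-dimensional class containing the Jacobi, Laguerre and other Pearson weights. We also prove Bernstein's conjecture in large degree for the Freud weights $e^{-|t|^\beta}$, $\beta\ge4$. In the other direction, among smooth rapidly decreasing weights on $\mathbb R$ only Gaussians have the intertwining property in all degrees, and both conjectures fail for some log-concave weight.

## 1. Setting and results

Let $I$ be an interval with endpoints $-\infty\le a<b\le\infty$, and let $n\ge1$. Let $w=e^{-Q}$ be positive and continuous on $I$, with

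$$w(t)(1+|t|)^n\to0\quad\text{as $t$ tends to an endpoint not belonging to $I$.}\tag{1}$$

Consider nodes $x_0<\dots<x_n$ in $I$. As usual, an endpoint belonging to $I$ is always a node. The other nodes are *free*, and we assume that their number $N$ is positive. The node systems form an open convex set $S\subset\mathbb R^N$. Put

$$h_k(t)=\frac{w(t)}{w(x_k)}\prod_{j\ne k}\frac{t-x_j}{x_k-x_j},\qquad L=\sum_{k=0}^n|h_k|,\qquad \Lambda(x)=\max_I L .$$

Then $\Lambda(x)$ is the weighted norm of the interpolation operator. A system minimizing $\Lambda$ is *optimal*.

The nodes cut $I$ into $N+1$ intervals. The *inner* ones are $I_i=[x_{i-1},x_i]$ for $1\le i\le n$. The *outer* ones are $I_0=(a,x_0]$ if $a\notin I$, and $I_{n+1}=[x_n,b)$ if $b\notin I$. Let $m_i(x)=\max_{I_i}L\ge1$.

A system *equioscillates* if all $m_i$ are equal. An index $i$ is *degenerate* if $m_i=1$. A system without degenerate indices is *regular*, and $X$ denotes the set of regular systems.

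### Previous results

For $w=1$ on $[a,b]$, Bernstein [1] conjectured that equioscillation characterizes optimal systems. Erdős [5] conjectured that the optimal norm lies between $\min_i m_i(x)$ and $\max_i m_i(x)$ for every $x$. Kilgore [6] and de Boor and Pinkus [2] proved these conjectures.

Kilgore later treated incomplete polynomials and polynomials with fixed roots [7], and some rational weights. No novelty is claimed here for those special cases. He also stated the theorems for $e^{-t}$ and $e^{-t^2}$ [8], but Szokol [13] showed that those proofs fail.

The best results I know on unbounded intervals are the following.

* Révész and Szokol [11] proved parts (a)–(d) of Theorem 1 below for $e^{-t}$ on $[0,\infty)$.
* Nagy, Révész and Szokol [10] proved both conjectures and a version of intertwining for $e^{-t^2}$ on $\mathbb R$.

### New results

A real function on $(a,b)$ is a *Pick function* if it extends holomorphically to $(\mathbb C\setminus\mathbb R)\cup(a,b)$ with nonnegative imaginary part in the upper half-plane. Our hypothesis is:

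**(H)** There is a real polynomial $\sigma$ of degree at most 2, nonnegative on $\mathbb R$ and positive on $(a,b)$, such that $\Theta=\sigma Q'-\frac n2\sigma'$ is a Pick function.

**Theorem 1.** Assume (1) and (H).

* **(a) Bernstein.** There is exactly one optimal system $x^*$, and it is the only equioscillating system.
* **(b) Erdős.** If $x\ne x^*$, then $\min_i m_i(x)<\Lambda(x^*)<\max_i m_i(x)$.
* **(c) Intertwining.** If $\tilde x$ is regular and $m_i(x)\le m_i(\tilde x)$ for all $i$, then $x=\tilde x$.
* **(d)** If an endpoint belongs to $I$, then $\Gamma=(m_{i+1}-m_i)_i$ is a $C^1$ diffeomorphism of $S$ onto $\mathbb R^N$.
* **(e)** The map $\Pi=(m_i-1)_i\big/\sum_i(m_i-1)$ is a $C^1$ diffeomorphism of $X$ onto the open $N$-simplex.

If $Q'$ is a Pick function, then (H) holds for every $n$, with $\sigma=1$. This condition is preserved under products and positive powers of weights. In the examples below, a finite endpoint belongs to $I$ exactly when $w$ does not vanish there.

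| Weight | Interior of $I$ | Parameters | $\sigma$ |
|---|---|---|---|
| $(1-t)^\alpha(1+t)^\beta$ | $(-1,1)$ | $\alpha,\beta\ge0$ | $1$ |
| $t^\alpha e^{-t^\beta}$ | $(0,\infty)$ | $\alpha\ge0$, $1\le\beta\le2$ | $1$ |
| $e^{-\gamma t^2+\delta t}\prod_r\lvert t-a_r\rvert^{\alpha_r}$ | any for which (1) holds | $\gamma,\alpha_r\ge0$, $a_r\in\mathbb R\setminus(a,b)$ | $1$ |
| $(1+t^2)^{-\gamma}e^{\delta\arctan t}$ | $\mathbb R$ | $2\gamma>n$ | $1+t^2$ |
| $t^\alpha(1+t)^{-\gamma}$ | $(0,\infty)$ | $\alpha\ge0$, $\gamma>n+\alpha$ | $(1+t)^2$ |
| $t^{-\gamma}e^{-1/t}$ | $(0,\infty)$ | $\gamma>n$ | $t^2$ |

In large degree, analyticity is not needed for Bernstein's conjecture.

**Theorem 2.** Let $V\in C^4(\mathbb R)$ be strictly convex, with $V(\pm\infty)=\infty$ and $V^{(4)}$ locally of bounded variation. For all large $n$, statement (a) holds in degree $n$ for $w=e^{-nV}$ on $\mathbb R$. Statement (b) holds for every $x\neq x^*$ with $\Lambda(x)-1\le n^{1/10}(\Lambda(x^*)-1)$. By scaling, the same is true for each Freud weight $e^{-|t|^\beta}$ with $\beta\ge4$.

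Intertwining, by contrast, forces a differential inequality.

**Theorem 3.** Let $Q\in C^3(a,b)$, and let (1) hold for all $n$. Put $U(t)=Q(t)-\sum_{e\in\{a,b\}\cap I}\log|t-e|$. Suppose that

$$-\frac{2U''(\xi)}{\xi-a}\le U'''(\xi)\le\frac{2U''(\xi)}{b-\xi}\tag{2}$$

fails at some $\xi\in(a,b)$, where $1/\infty=0$. Then for all large $n$ there are regular systems $x,\tilde x$ with $m_i(x)<m_i(\tilde x)$ for every $i$.

Theorems 1 and 3 give two exact classifications.

* On $\mathbb R$, (2) says $Q'''=0$. So a weight as in Theorem 3 satisfies (c) in all degrees **if and only if it is Gaussian**.
* For $t^\alpha e^{-t^\beta}$ with $\alpha\ge0$ and $\beta\in(0,1)\cup(2,\infty)$, we have $U'''(t)>0$ for large $t$. So this weight satisfies (c) in all degrees **if and only if $1\le\beta\le2$**.

Much of [11] is developed for log-concave weights. That hypothesis does not suffice.

**Theorem 4.** There is $Q\in C^\infty(\mathbb R)$ with $Q''>0$, and $Q''=1$ outside a compact set, such that for $n=1$ there is exactly one equioscillating system and it is not optimal. Both conjectures fail for $e^{-Q}$.

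For Freud weights with $\beta\ne2$, the unrestricted Erdős conjecture is not settled here. Nor is Bernstein's conjecture in small degree or for $\beta<4$.

The passage from local to global statements through proper maps follows [2], and the use of the regular set follows [11]. The new ingredient is an explicit family of node motions. Their effect on the $m_i$ is a term of known sign plus a remainder, and under (H) the remainder has the same sign.

## 2. Preliminaries

In Sections 2 and 3 we assume either (H), or that $Q\in C^2(a,b)$ is strictly convex. In the second case put $\sigma=1$ and $\Theta=Q'$. In both cases $\Theta$ is nondecreasing.

We use Danskin's theorem [3]. Let $f(x,t)$ be continuous, with $t$ in a compact set and $\partial_xf$ continuous near the maximizers. Then a one-sided directional derivative of $\max_tf$ is the largest of the corresponding derivatives of $f$ at the maximizers. If the maximizer is always unique, then $\max_tf$ is $C^1$.

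Square brackets denote divided differences. Put

$$\omega(s)=\prod_k(s-x_k),\qquad\rho=w|\omega|,\qquad c_k=\frac1{w(x_k)|\omega'(x_k)|},$$

so that $|h_k(t)|=c_k\rho(t)/|t-x_k|$. For $0\le i\le n+1$, let $\epsilon_{ik}=1$ if $k<i$ and $\epsilon_{ik}=-1$ otherwise. Define

$$F_i(s)=\sum_k\frac{\epsilon_{ik}c_k}{s-x_k},\qquad p_i=\omega F_i,\qquad q_i=p_i'-Q'p_i,\qquad g_i=\frac{q_i}{p_i}.$$

Inside $I_i$ we have $L=\rho F_i=w|p_i|$ and $L'/L=g_i$. We omit the subscript $n+1$, so $F_0=-F$ and $g_0=g$.

The values $p_i(x_k)=\epsilon_{ik}c_k\omega'(x_k)$ alternate in sign, except between $k=i-1$ and $k=i$. Since $\deg p_i\le n$, all zeros of $p_i$ are real. The polynomial $p$ has leading coefficient $\sum c_k$ and simple zeros $y_k\in(x_{k-1},x_k)$, $1\le k\le n$.

Let $W_{il}=F_i'F_l-F_iF_l'=-W_{li}$. For $i<l$, expansion gives

$$W_{il}(s)=2\sum\frac{c_jc_k(x_k-x_j)}{(s-x_j)^2(s-x_k)^2},\tag{3}$$

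summed over the pairs $j<k$ with exactly one member in $\{i,\dots,l-1\}$. The sum is empty only for $(i,l)=(0,n+1)$.

Put $R_i=F_i/F=p_i/p$. Then

$$R_i(x_k)=\epsilon_{ik},\qquad R_i'=W_{i,n+1}/F^2\ge0\ \text{ on }\mathbb R\setminus\{y_k\},\qquad g_i=g+R_i'/R_i.\tag{4}$$

For inner $i$ the inequality is strict, including at the nodes.

**Lemma 1.** $L$ has a unique maximizer $z_i$ on each $I_i$, and inner indices are nondegenerate. The index $0$ is nondegenerate exactly when $g(x_0)<0$, and $n+1$ exactly when $g(x_n)>0$. Each $m_i$ is $C^1$. If $i$ is degenerate, then $dm_i=0$. Otherwise $q_i(z_i)=0$ and, for free $x_j$,

$$\frac{\partial m_i}{\partial x_j}=-|h_j(z_i)|\,g_i(x_j)=\frac{\rho(z_i)\,q_i(x_j)}{\omega'(x_j)(x_j-z_i)}.\tag{5}$$

*Proof.* From $\sigma(s)=\sigma(y)+\frac12(s-y)(\sigma'(s)+\sigma'(y))$ we get

$$-\sigma g_i=\Theta+\frac{n-\deg p_i}2\,\sigma'+\sum_{p_i(y)=0}\Big(\frac{\sigma(y)}{y-s}-\frac{\sigma'(y)}2\Big).\tag{6}$$

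The right side is nondecreasing on every subinterval of $(a,b)$ free of zeros of $p_i$. It is strictly increasing if $\Theta$ is, or if $p_i$ has a zero in $(a,b)$.

In the remaining case (H) holds and $n=i=1$. By analyticity, (6) is strictly increasing or constant. A constant would be zero by Rolle's theorem. Then $wp_1$ would be a nonzero constant, contradicting (1) because $N\ge1$.

Thus $\sigma L'/L$ is strictly decreasing inside each $I_i$. Since $L=1$ at the nodes, this and (1) give the claims about maximizers and degeneracy. Danskin's theorem gives $m_i\in C^1$; on an outer interval, measure $t$ from the adjacent node. At a degenerate index $m_i$ takes its least possible value, so $dm_i=0$.

The values $(wp_i)(x_k)=\pm1$ do not depend on $x$. Differentiating these conditions gives $\partial(wp_i)/\partial x_j=-(wp_i)'(x_j)h_j$, which yields (5). This formula goes back to [9]; see also [11]. ∎

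**Lemma 2.** As $x$ leaves every compact subset of $S$, we have $\min_i m_i/\max_i m_i\to0$.

*Proof* (as in [2, 11]). There are $\delta>0$ and a compact subinterval of $(a,b)$ which, for each $x$, contains a point $s$ at distance at least $\delta$ from all nodes. Then

$$\frac{|h_k(t)|}{|h_k(s)|}=\frac{w(t)}{w(s)}\prod_{j\ne k}\frac{|t-x_j|}{|s-x_j|}\le Cw(t)(1+|t|)^n .$$

After passing to a subsequence, there are two cases. If an extreme node tends to an endpoint outside $I$, these ratios tend to zero uniformly on the adjacent outer interval. Otherwise the nodes stay in a compact subset of $I$ and some inner interval shrinks. On that interval one factor of each product tends to zero and the others are bounded. In both cases $m_i/L(s)\to0$ for some $i$. ∎

For $\mu\in(0,\infty)^{N+1}$ put $f_\mu(x)=\max_i(m_i(x)-1)/\mu_i$. By Lemma 2, $f_\mu$ attains its minimum on $S$. Call $x$ *$\mu$-balanced* if all the ratios $(m_i-1)/\mu_i$ are equal. Since $m_1>1$, this means that $x\in X$ and $\Pi(x)=\mu/\sum\mu_i$.

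## 3. The node motions

Fix $x\in S$, and put $y_0=a$ and $y_{n+1}=b$. If $x_k$ is free, then $wp$ tends to zero at both ends of $(y_k,y_{k+1})$. By Rolle's theorem and (6), $q$ has exactly one zero $\zeta_k$ there, and it is simple. If $x_k$ is an endpoint, put $\zeta_k=x_k$. Define

$$\Omega(s)=\prod_{k=0}^n(s-\zeta_k),\qquad A=-\Omega/q .$$

Let $J\subset(a,b)$ be the smallest closed interval containing the free nodes, their $\zeta_k$, the points $y_1,\dots,y_n$ and all $z_i$.

We claim that $A$ is finite and positive on $J$. If $a\in I$, the left end of $J$ is $\min(y_1,z_1)$. If moreover $z_1<y_1$, then $R_1(z_1)>0$, and (4) gives $g(z_1)<g_1(z_1)=0$. By (6), $g<0$ on $[z_1,y_1)$. The case $b\in I$ is symmetric. So $q$ and $\Omega$ have the same zeros in $J$, all simple. Finally, $A(y_n)=-\Omega(y_n)/p'(y_n)>0$, which proves the claim.

For nondegenerate $l$, define $v^l\in\mathbb R^N$ by

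$$v^l_j=\frac{A(x_j)}{x_j-z_l}\qquad(x_j\text{ free}).$$

If $0$ is degenerate, let $v^0=\mathbf e_0$, the unit vector in the coordinate $x_0$. If $n+1$ is degenerate, let $v^{n+1}=-\mathbf e_n$.

For distinct nondegenerate $i,l$ put

$$G_{il}=\frac{(Aq_i)(z_l)}{\omega(z_l)(z_l-z_i)},\qquad E_{il}=G_{il}+\sum_{x_j\text{ free}}\frac{(Aq_i)(x_j)}{\omega'(x_j)(x_j-z_i)(x_j-z_l)}.$$

By (5),

$$dm_i(v^l)=\rho(z_i)(E_{il}-G_{il}).\tag{7}$$

At $z_l$ we have $Q'=p_l'/p_l$, and hence $q_i=\omega W_{il}/F_l$. So (3) gives

$$G_{il}=\frac{A(z_l)\,|W_{il}(z_l)|}{F_l(z_l)\,|z_l-z_i|},\tag{8}$$

which is positive unless $\{i,l\}=\{0,n+1\}$.

We say that $x$ has the *sign property* if $E_{il}\le G_{il}$ for all distinct nondegenerate $i,l$, with strict inequality unless $\{i,l\}=\{0,n+1\}$.

**Lemma 3.** Suppose $x$ has the sign property.

1. If $x$ minimizes $f_\mu$, then $x$ is $\mu$-balanced.
2. If $x$ is regular, then $d\Pi$ is invertible at $x$.
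3. If at most one index is degenerate, then $d\Gamma$ is invertible at $x$.

*Proof.* For every nondegenerate $i$ and every $l\ne i$,

$$dm_i(v^l)\le0,\quad\text{strictly unless }\{i,l\}=\{0,n+1\}.\tag{9}$$

For nondegenerate $l$ this follows from (7). If $l=0$ is degenerate, then $g(x_0)\ge0$ and $g_i(x_0)=g(x_0)+R_i'(x_0)$, so it follows from (4) and (5). The case $l=n+1$ is symmetric.

Suppose the ratio with index $l$ is smaller than $f_\mu(x)$. The indices attaining $f_\mu(x)$ are nondegenerate. By (9), all their $m_i$ strictly decrease in the direction $v^l$ if $l$ is inner. If $l$ is outer, they do so in the direction $v^l+\varepsilon v^1$ for small $\varepsilon>0$. This proves part 1.

Next we find all relations $\sum\eta_lv^l=0$. The nondegenerate indices form a block $l_0\le l\le l_1$. The coordinates $l_0\le j<l_1$ of a relation say that $\sum_{l=l_0}^{l_1}\eta_l/(s-z_l)$ vanishes at these $x_j$. So this function is a multiple of

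$$r(s)=\prod_{l_0\le j<l_1}(s-x_j)\Big/\prod_{l_0\le l\le l_1}(s-z_l).$$

The zeros and poles of $r$ interlace, so its residues are positive. Also $r(x_0)<0$ if $0$ is degenerate, and $r(x_n)>0$ if $n+1$ is degenerate. The remaining coordinates therefore determine the remaining $\eta_l$, with the same sign as the others.

Thus the relations are the multiples of one positive vector. Hence the $N+1$ vectors $v^l$ span $\mathbb R^N$, and after positive rescaling $\sum v^l=0$.

Let $v=\sum\alpha_lv^l\ne0$. Then $\alpha$ is not constant, and

$$dm_i(v)=\sum_{l\ne i}(\alpha_l-\alpha_i)\,dm_i(v^l).$$

Choose $i$ maximizing $\alpha$ and adjacent to an index where $\alpha$ is smaller. By (9), $dm_i(v)>0$ unless $i$ is degenerate. Likewise, some index $j$ minimizing $\alpha$ has $dm_j(v)<0$ unless it is degenerate.

If $x$ is regular, the vector $(dm_i(v))_i$ has entries of both signs. It is therefore not proportional to $(m_i-1)_i$, which proves part 2. If at most one index is degenerate, then $dm_i(v)>dm_j(v)$, which proves part 3. ∎

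## 4. Proof of Theorem 1

**Proposition 4.** Under (H), $E_{il}\le0$. In particular, every $x\in S$ has the sign property.

*Proof.* The functions $A$ and $q_i$ are holomorphic near $J$. Let $\mathcal C$ be the positively oriented boundary of a sufficiently small rectangular neighbourhood of $J$. Since $q_i(z_i)=0$, the residue theorem gives

$$E_{il}=\frac1{2\pi\mathrm i}\int_{\mathcal C}\frac{A(s)q_i(s)\,ds}{\omega(s)(s-z_i)(s-z_l)}.$$

From $p_i=R_ip$ we get $q_i=R_iq+R_i'p$. With $\phi=1/(\sigma g)$, it follows that

$$Aq_i=-\Omega R_i+ApR_i'=-\Omega\,(R_i+\sigma R_i'\phi).\tag{10}$$

Put

$$K(s)=\frac{\Omega(s)}{\omega(s)(s-z_i)(s-z_l)},\qquad M=K\sigma R_i'.$$

The endpoint factors in $\Omega/\omega$ cancel, so all zeros and poles of $K$ lie in $J$. Since $K\sim s^{-2}$ at infinity, $K>0$ on $\mathbb R\setminus J$. By (4), $M\ge0$ there.

The rational functions $KR_i$ and $M$ have all their poles in $J$ and are $O(s^{-2})$ at infinity. Their integrals over $\mathcal C$ therefore vanish. In particular,

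$$E_{il}=-\frac1{2\pi\mathrm i}\int_{\mathcal C}M\phi\,ds .$$

By (H) and (6), $-\sigma g$ extends to a holomorphic map of the upper half-plane into itself. Hence so does $\phi=-1/(-\sigma g)$. The Nevanlinna representation [4, Ch. II] gives

$$\phi(s)=\lambda_0+\lambda_1s+\int_{\mathbb R}\Big(\frac1{u-s}-\frac u{1+u^2}\Big)d\nu(u),$$

where $\lambda_0\in\mathbb R$, $\lambda_1\ge0$, $\nu\ge0$ and $\int(1+u^2)^{-1}d\nu<\infty$. Near the two real points of $\mathcal C$, the function $\phi$ is real and analytic, so $\nu$ has no mass there. We may therefore apply Fubini's theorem.

Expanding the contour to infinity shows that $\frac1{2\pi\mathrm i}\int_{\mathcal C}M(s)(u-s)^{-1}ds$ equals $0$ for $u$ inside $\mathcal C$, and $M(u)$ for $u$ outside. Thus

$$E_{il}=-\lambda_1\lim_{s\to\infty}s^2M(s)-\int_{u\text{ outside }\mathcal C}M(u)\,d\nu(u)\le0.\qquad∎$$

**Lemma 5.** $X$ is connected.

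*Proof.* Let $x\in X$ with $x_0$ free. Then $g(x_0)<0$, so (5) gives $\partial m_i/\partial x_0>0$ for every outer $i$. Hence moving $x_0$ towards $x_1$ never leaves $X$. The same holds for moving a free $x_n$ towards $x_{n-1}$. If $N=1$, it follows that $X$ is an interval.

If $N\ge2$, join two points of $X$ by a segment in $S$. For each system on the segment, move the free extreme nodes inwards in turn, shrinking the adjacent gap by a factor $\varepsilon$. These nodes stay in a compact subset of $(a,b)$ independent of $\varepsilon$, because their neighbours are free. Now

$$g(x_0)<-\frac1{x_1-x_0}-Q'(x_0),\qquad g(x_n)>\frac1{x_n-x_{n-1}}-Q'(x_n).$$

So for small $\varepsilon$ the new path lies in $X$. By the first paragraph, its ends are joined in $X$ to the given points. ∎

*Proof of Theorem 1.* A proper local diffeomorphism from a nonempty connected manifold to a simply connected one is a covering, and hence a diffeomorphism.

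By Proposition 4 and Lemma 3, minimizers of $f_\mu$ are balanced, so $X\ne\emptyset$. Also $\Pi$ is a local diffeomorphism. The preimage under $\Pi$ of a compact set lies in a set of the form

$$\{x\in S:\ \min_i(m_i-1)\ge\varepsilon\max_i(m_i-1)\},\qquad 0<\varepsilon<1.$$

This set is contained in $X$ because $m_1>1$, and it is compact by Lemma 2. With Lemma 5, this proves (e).

If an endpoint belongs to $I$, at most one index is degenerate, so $\Gamma$ is a local diffeomorphism. It is proper by Lemma 2, since $\max m_i-\min m_i\ge\max m_i/\min m_i-1$. This proves (d).

By (e), each $\mu$ has exactly one balanced system. By Lemma 3, this system is the unique minimizer of $f_\mu$. The choice $\mu_i=1$ gives (a), and the choice $\mu_i=m_i(\tilde x)-1$ gives (c).

The upper inequality in (b) follows from (a). If $\min_i m_i(x)\ge\Lambda(x^*)$, then $x$ is regular, and (c) gives $x=x^*$. ∎

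## 5. Proof of Theorem 2

Let $Q=nV_\tau$, where $V_\tau(t)=(1-\tau)t^2+\tau V(t)$ and $0\le\tau\le1$. In this section $n$ is large, and $C$ denotes positive constants depending only on $V$. We show that the sign property holds whenever $\Lambda\le n^{1/9}$, and then deform the weight to the Gaussian.

**Step 1: localization.** By convexity, $V_\tau(t)\ge|t|/C-C$. A polynomial $f$ of degree at most $n$ satisfies Chebyshev's bound $|f(t)|\le(2|t|)^n\max_{[-1,1]}|f|$ for $|t|\ge1$. So there is a fixed $T$ such that $|wf|(t)\le2^{-n}\max|wf|$ for $|t|\ge T$.

Suppose $\Lambda<2^n$. Since $h_k(x_k)=1$, all nodes lie in $(-T,T)$. The equation $nV_\tau'(\zeta_k)=\sum_j(\zeta_k-y_j)^{-1}$ then bounds the $\zeta_k$. Hence $J$ lies in a fixed compact interval $J_0$.

On an interval of length $1/n$ meeting $J_0$, the weight varies by a bounded factor. Markov's inequality on such intervals gives $|h_k'|\le Cn^3\Lambda$ on $J_0$. So the smallest gap $\delta$ between nodes satisfies

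$$\delta\ge1/(Cn^3\Lambda).\tag{11}$$

**Step 2: balanced systems have small norm.** For any $x$, let $t_i$ maximize $\rho$ on $I_i$. Put $\rho_*=\min_i\rho(t_i)$ and $d_k=\min(x_k-t_k,\ t_{k+1}-x_k)$.

On $[t_k,t_{k+1}]$ the function $h_k=c_k\rho/|t-x_k|$ is log-concave, so $1/h_k$ is convex. Comparing $1/h_k(x_k)=1$ with the chord gives $c_k\rho_*\le2d_k$.

At the ends of that interval, $(\log h_k)'$ equals $1/(x_k-t_k)$ and $-1/(t_{k+1}-x_k)$. Hence $h_k(t)\le e$ for $|t-x_k|\le d_k$.

On an interval $I_i$ with $\rho(t_i)=\rho_*$, we therefore have

$$|h_k(t)|\le\min\big(3,\ 2d_k/|t-x_k|\big).$$

For $k\ge i+2$ this is at most

$$2\,\frac{x_k-x_{k-1}}{x_k-x_i}\le2\log\frac{x_k-x_i}{x_{k-1}-x_i},$$

and there is a symmetric bound for $k\le i-3$. Summing,

$$\min_i m_i\le3(n+1),\qquad \min_i m_i\le12+4\log\frac{x_n-x_0}{\delta}.\tag{12}$$

Call $\mu$ *admissible* if $\max\mu_i\le n^{1/10}\min\mu_i$. A system balanced for such a $\mu$ has $\Lambda\le n^{1/10}\min m_i\le3(n+1)n^{1/10}$. So Step 1 applies, and (11) and (12) give

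$$\Lambda\le Cn^{1/10}\log n\le n^{1/9}.\tag{13}$$

For equioscillating systems the same argument gives $\Lambda=O(\log n)$, the order found by Szabados [12].

In Steps 3–5, let $x$ be any system with $\Lambda\le n^{1/9}$. Multiplying $w$ by a constant, we may assume $\sum c_k=1$, so that $p$ is monic.

**Step 3: bounds for $A$.** By interlacing, $p/\Omega=\sum\pi_k/(s-\zeta_k)$ with $\pi_k>0$ and $\sum\pi_k=1$. Since $q(\zeta_k)=0$, we also have $p'/\Omega=\sum\pi_kQ'(\zeta_k)/(s-\zeta_k)$. Hence

$$\frac1{nA(s)}=\sum_k\pi_kV_\tau'[s,\zeta_k]=\sum_k\pi_k\int_0^1V_\tau''\big(\zeta_k+\theta(s-\zeta_k)\big)\,d\theta.\tag{14}$$

In particular, $A\ge1/(Cn)$ on $J_0$.

The residue of $\Omega/p$ at $y_k$ is $-A(y_k)$. Comparing coefficients of $1/s$ at infinity shows that the probability measure $\sum\pi_k\delta_{\zeta_k}$ has variance $\sum_{k=1}^nA(y_k)\ge1/C$. So for each $s\in J_0$, it has mass at least $1/C$ at distance at least $1/C$ from $s$.

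By strict convexity, (14) is then at least $1/C$ on $J_0$. By the hypothesis on $V$, (14) and its first two derivatives are uniformly bounded and have uniformly bounded total variation on $J_0$. Therefore

$$A\ge\frac1{Cn}\ \text{ on }J_0,\qquad \operatorname{Var}_{J_0}A''\le\frac Cn,\tag{15}$$

where $\operatorname{Var}$ denotes total variation.

**Step 4: the remainder $E_{il}$.** Let $\tilde A$ be a polynomial agreeing with $A$ to first order at all $x_j$ and $y_j$, and at $z_i,z_l$. The poles of $pR_i'$ are simple and lie among the $y_j$. So by (10), $-\Omega R_i+\tilde ApR_i'$ is a polynomial agreeing with $Aq_i$ at these points.

With $K$ as in Section 4, the residues of $KR_i$ sum to zero. It follows that $E_{il}$ is the sum of all finite residues of

$$\frac{\tilde A\,FR_i'}{(s-z_i)(s-z_l)}.$$

Since $F=p/\omega$,

$$FR_i'=F_i'-F_i\frac{F'}F=\sum_k\frac{\epsilon_{ik}c_k}{s-x_k}\Big(\sum_{j\ne k}\frac1{s-x_j}-\sum_{j=1}^n\frac1{s-y_j}\Big).$$

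Put $B_k(s)=A[z_i,x_k,s]-A[z_l,x_k,s]$. Taking residues gives

$$(z_i-z_l)E_{il}=\sum_k\epsilon_{ik}c_kb_k,\qquad b_k=\sum_{j\ne k}B_k(x_j)-\sum_{j=1}^nB_k(y_j).$$

The same computation with $R_{n+1}'=0$ in place of $R_i'$ gives $\sum c_kb_k=0$.

Pair $x_j$ with $y_{j+1}$ for $j<k$, and with $y_j$ for $j>k$. The resulting intervals are disjoint, so $|b_k|\le\operatorname{Var}_{J_0}B_k$. By the Hermite–Genocchi formula, this is at most $\operatorname{Var}_{J_0}A''$. With $\kappa_i=\min\big(\sum_{k<i}c_k,\sum_{k\ge i}c_k\big)$, we obtain

$$|E_{il}|\le\frac{C\kappa_i}{n|z_i-z_l|}.\tag{16}$$

In particular, $E_{il}=0$ for outer $i$.

**Step 5: the main term $G_{il}$.** By (8), (15) and (16), the sign property follows once we show that, for inner $i$ and nondegenerate $l\ne i$,

$$\frac{|W_{il}(z_l)|}{\kappa_iF_l(z_l)}\to\infty\quad\text{uniformly as }n\to\infty.\tag{17}$$

Write $z=z_l$.

*Inner $l$.* Put $\Delta=x_l-x_{l-1}$ and $\psi(t)=w(t)\prod_{k\ne l-1,l}|t-x_k|$. Let $\psi_-\le\psi_+$ be the values of $\psi$ at the ends of $I_l$. On $I_l$ we have $(\log\psi)''\le-n/C$.

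At the midpoint $u$ of $I_l$, the values of $h_{l-1}$ and $h_l$ are $\psi(u)/(2\psi_\pm)$ in some order. Hence

$$2\Lambda\psi_-\ge\psi(u)\ge\sqrt{\psi_-\psi_+}\,e^{n\Delta^2/C}.$$

So $\psi_+/\psi_-\le4\Lambda^2$ and $\Delta\le C\sqrt{(\log n)/n}$. Log-concavity also gives $\psi(z)\ge\psi_-$.

The pair $(l-1,l)$ always occurs in (3), and $c_{l-1}c_l=1/(\Delta^2\psi_-\psi_+)$. Keeping only this term and using $F_l(z)=m_l/\rho(z)$, we get

$$\frac{|W_{il}(z)|}{F_l(z)^2}\ge\frac{2\psi(z)^2}{m_l^2\,\Delta\,\psi_-\psi_+}\ge\frac1{2\Lambda^4\Delta}\ge\frac{n^{1/18}}{C\sqrt{\log n}}.$$

Since $F_l(z)=\sum c_k/|z-x_k|\ge1/C$ and $\kappa_i\le1$, (17) follows.

*Outer $l$.* By symmetry let $l=0$. Put $d=x_0-z$ and $\psi(t)=w(t)\prod_{k\ge2}|t-x_k|$. Keeping the pairs $(0,k)$ with $k\ge i$ in (3) gives

$$\frac{|W_{i0}(z)|}{F_0(z)}\ge\frac{\rho(z)}{m_0}\cdot\frac{c_0(x_1-x_0)\kappa_i}{Cd^2(x_1-z)}=\frac{\kappa_i\,\psi(z)}{C\,m_0\,d\,\psi(x_0)}.$$

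Since $(\log\rho)'(z)=-F_0'(z)/F_0(z)<0$, we have $(\log\psi)'(z)\le2/d$. Log-concavity then gives $\psi(x_0)\le e^2\psi(z)$.

Finally, $(\log L)''\le-n/C$ on $(z,x_0)$, while $L'(z)=0$ and $L(x_0)=1$. So $nd^2\le C\log\Lambda$. Hence $m_0d\to0$, and (17) follows.

**Step 6: deformation.** Fix a large $n$ and an admissible $\mu$. Consider the set of pairs $(\tau,x)\in[0,1]\times S$ such that $x$ is $\mu$-balanced for $e^{-nV_\tau}$. It is compact by (13) and Step 1.

As in Lemma 1, the $m_i$ are $C^1$ in $(\tau,x)$. By Steps 3–5 and Lemma 3, $d_x\Pi$ is invertible on this set. The implicit function theorem shows that its projection to $[0,1]$ is a finite covering. By Theorem 1 the fibre over $0$ is a single point. So the fibre over $1$ is a single point $\tilde x$.

Let $\tau=1$. A minimizer $x$ of $f_\mu$ has $m_i(x)\le m_i(\tilde x)\le n^{1/9}$ for all $i$. It therefore has the sign property, so it is balanced, and $x=\tilde x$. Taking $\mu_i=1$ proves (a), and with it the upper inequality in (b).

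Suppose $\min m_i(x)\ge\Lambda(x^*)$ and $\Lambda(x)-1\le n^{1/10}(\Lambda(x^*)-1)$. Then $\mu_i=m_i(x)-1$ is admissible, so $x$ is the unique minimizer of $f_\mu$. Since $f_\mu(x^*)\le1=f_\mu(x)$, we get $x=x^*$. ∎

## 6. Proof of Theorem 3

We cluster the free nodes at $\xi$ and find a motion that decreases every $m_i$. Translate so that $\xi=0$. There are real numbers $u_0,u_1$ with

$$u_1+u_0/a>0,\qquad u_1+u_0/b>0,\qquad \tfrac12u_0U'''(0)+u_1U''(0)<0.\tag{18}$$

Indeed, if the left inequality in (2) fails, take $(u_0,u_1)=(1,\varepsilon-1/a)$ with small $\varepsilon>0$. If the right one fails, take $(-1,\varepsilon+1/b)$.

Let $r=N-1$, $u(s)=u_0+u_1s+u_2s^2+u_3s^3$ and $f=uU'$. Define $u_2$, and then $u_3$, by

$$ru_2=f'(0)=u_0U''(0)+u_1U'(0),$$
$$ru_3=\tfrac12f''(0)=\tfrac12u_0U'''(0)+u_1U''(0)+u_2U'(0).$$

As $r\to\infty$, we have $u_2\to0$, and the maximizers of $|t|^re^{-U(t)}$ on $(a,0)$ and on $(0,b)$ tend to $a$ and $b$ respectively. By (18), for all large $n$ we have $N\ge3$, $u_3<0$, and

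$$u_0U'(0)-r(u_1+u_0/t)<0\quad\text{at all these maximizers.}\tag{19}$$

Fix such an $n$. Place the free nodes at $x_k=d\theta_k$, where the $\theta_k$ are distinct and form a set symmetric about $0$, and let $d\downarrow0$. Move each free node with velocity $u(x_k)$. Sums and products below run over free nodes. For free $x_k$,

$$h_k(t)=e^{U(x_k)-U(t)}\prod_{j\ne k}\frac{t-x_j}{x_k-x_j}.$$

*Intervals between two free nodes.* Uniformly for bounded $\theta$, we have $L(d\theta)\to\sum|\ell_k(\theta)|$, where the $\ell_k$ are the ordinary fundamental polynomials of the $\theta_k$. Since $N\ge3$, this limit exceeds 1 between the nodes. So $m_i>1$, and for a maximizer $t=d\theta$ the point $\theta$ stays away from the $\theta_k$.

At a maximizer $L'(t)=0$, so we may also move $t$ with velocity $u(t)$. The derivative of $\log|h_k(t)|$ is then

$$(t-x_k)\Big(\sum_{j\ne k}u[t,x_k,x_j]-f[t,x_k]\Big)=(t-x_k)\big(-u_3x_k+o(d)\big).$$

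Here we used $\sum x_j=0$ and

$$u[t,x_k,x_j]=u_2+u_3(t+x_k+x_j),\qquad f[t,x_k]=ru_2+ru_3(t+x_k)+o(d).$$

Endpoint nodes contribute $O(d^N)$. So the derivative of $L(t)$ is

$$-u_3d^2\sum_k|\ell_k(\theta)|(\theta-\theta_k)\theta_k+o(d^2).$$

Put $\gamma_k=\prod_{j\ne k}|\theta_k-\theta_j|^{-1}$. By symmetry $\sum\gamma_k\theta_k=0$. Hence the last sum equals

$$2\prod_j|\theta-\theta_j|\sum_{\theta_k<\theta}\gamma_k\theta_k,$$

which is negative and bounded away from zero. Since $u_3<0$, the derivative of $L(t)$ is negative for small $d$.

*The two remaining intervals.* Uniformly on $I$, $d^rL(t)$ tends to a positive multiple of $|t|^re^{-U(t)}$. So these two $m_i$ tend to infinity, and their maximizers approach those in (19).

At such a point $t$, held fixed, the derivative of $\log|h_k(t)|$ is

$$f(x_k)-\sum_{j\ne k}\Big(\frac{u(x_j)}{t-x_j}+u[x_k,x_j]\Big)=u_0U'(0)-r\Big(u_1+\frac{u_0}t\Big)+o(1).$$

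By (19) this is negative and bounded away from zero. Endpoint nodes contribute $O(1)$ to the derivative of $L(t)$, against terms of order $d^{-r}$. So that derivative is negative.

For small $d$ the clustered system $\tilde x$ is thus regular. By Danskin's theorem, a small step of the motion strictly decreases every $m_i$, and it preserves regularity. ∎

## 7. Proof of Theorem 4

Prescribe the following values.

| $t$ | $-2$ | $-1$ | $-5/9$ | $1$ | $2$ |
|---|---|---|---|---|---|
| $Q$ | $\log2-1/5$ | $0$ | $-1/5$ | $0$ | $\log2-1/5$ |
| $Q'$ | $-1/2$ | $-12/25$ | $0$ | $12/25$ | $1/2$ |

The four chord slopes are $-0.4931\ldots$, $-9/20$, $9/70$ and $0.4931\ldots$. Each lies strictly between the adjacent prescribed derivatives. So a smooth $Q$ with these data exists, with $Q''>0$ everywhere and $Q''=1$ outside a compact set.

For $x=(-1,1)$ we have $L(t)=w(t)\max(1,|t|)$. The maximizers are $z_0=-2$, $z_1=-5/9$ and $z_2=2$, and $m_0=m_1=m_2=e^{1/5}$.

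Here $g_1(\pm1)=\mp12/25$ and $g(\pm1)=\pm13/25$. By (5), the derivatives of $m_0,m_1,m_2$ in the direction $(4,13)$ are positive multiples of

$$3\cdot4-13,\qquad -\tfrac{14}9\cdot4+\tfrac49\cdot13,\qquad 4-3\cdot13 .$$

All three are negative. So $x$ is not optimal, and $\min_i m_i(x)$ exceeds the optimal norm.

Now take any equioscillating system and write $p(t)=c(t-y)$ with $c>0$. The system is regular, so $m_0/c$ and $m_2/c$ are the maxima of $|t-y|w(t)$ over $t<y$ and over $t>y$. The first is strictly increasing in $y$, the second is strictly decreasing, and they agree at $y=0$.

Hence $y=0$ and $m_0=ce^{1/5}$. The nodes are the solutions of $c|t|w(t)=1$ in $(-2,0)$ and $(0,2)$. On $I_1$, the function $L/w$ is the linear interpolant of $1/w$ at the nodes.

If $c>1$, the nodes lie in $(-1,1)$, where $1/w<1$, so $m_1<e^{1/5}<m_0$. If $c<1$, they lie outside $[-1,1]$, where $1/w>1$, so $m_1>e^{1/5}>m_0$. Therefore $c=1$, and the system is $(-1,1)$. ∎

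## References

1. S. Bernstein, Sur la limitation des valeurs d'un polynôme $P_n(x)$ de degré $n$ sur tout un segment par ses valeurs en $(n+1)$ points du segment, *Izv. Akad. Nauk SSSR* (1931), 1025–1050.
2. C. de Boor and A. Pinkus, Proof of the conjectures of Bernstein and Erdős concerning the optimal nodes for polynomial interpolation, *J. Approx. Theory* 24 (1978), 289–303.
3. J. M. Danskin, The theory of max-min, with applications, *SIAM J. Appl. Math.* 14 (1966), 641–664.
4. W. F. Donoghue, *Monotone Matrix Functions and Analytic Continuation*, Springer, 1974.
5. P. Erdős, Some remarks on polynomials, *Bull. Amer. Math. Soc.* 53 (1947), 1169–1176.
6. T. A. Kilgore, A characterization of the Lagrange interpolating projection with minimal Tchebycheff norm, *J. Approx. Theory* 24 (1978), 273–288.
7. T. A. Kilgore, Optimal interpolation with incomplete polynomials, *J. Approx. Theory* 41 (1984); Optimal interpolation with polynomials having fixed roots, *J. Approx. Theory* 49 (1987).
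8. T. A. Kilgore, Optimal interpolation with exponentially weighted polynomials on an unbounded interval, *Acta Math. Hungar.* 57 (1991).
9. T. A. Kilgore and E. W. Cheney, A theorem on interpolation in Haar subspaces, *Aequationes Math.* 14 (1976), 391–400.
10. B. Nagy, Sz. Gy. Révész and P. Szokol, Conjectures of Bernstein and Erdős for weighted Lagrange interpolation with Hermite weight, arXiv:2611.00809.
11. Sz. Gy. Révész and P. Szokol, Conjectures of Bernstein and Erdős for weighted Lagrange interpolation on the halfline with exponential weights, arXiv:2606.31677.
12. J. Szabados, Weighted Lagrange and Hermite–Fejér interpolation on the real line, *J. Inequal. Appl.* 1 (1997), 99–123.
13. P. Szokol, On some examples and counterexamples about weighted Lagrange interpolation with exponential and Hermite weights, arXiv:2508.18029.
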